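\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\X}{\mathsf{X}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Lp}[1]{\mathsf{L}^{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Norm}{\mathcal{N}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\define}{\triangleq}
\newcommand{\pto}{\stackrel{\Prob}{\longrightarrow}}
\newcommand{\dto}{\stackrel{\mathcal{D}}{\longrightarrow}}

\title{On the central limit theorem and the optimal weights\\
of the auxiliary particle filter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
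We give a short, self-contained proof of the central limit theorem (CLT) of
\citet{dmo} for the auxiliary particle filter, and hence of their theorem on
asymptotically optimal first-stage weights. One identity for the
characteristic function of an uncentred particle average yields both the law of
large numbers and the CLT. No limit theorem for martingales or triangular arrays
is needed. The proof treats the single-stage and two-stage filters together, and
allows unbounded weights, unbounded test functions and a general initial sample.
\end{abstract}

\section{Introduction}

In a \emph{state space model} a Markov chain $\{X_k\}_{k\ge0}$ is seen only
through observations $\{Y_k\}_{k\ge0}$, and inference is based on the
\emph{joint smoothing distribution}, the law of $X_{0:k}=(X_0,\dots,X_k)$ given
$Y_{0:k}$. This law can seldom be computed. \emph{Particle filters} replace it by
a weighted random sample, which is renewed whenever an observation arrives.

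The \emph{auxiliary particle filter} (APF) of \citet{ps} lets the user steer the
renewal by means of \emph{first-stage weights}. \citet{dmo}, henceforth DMO,
proved a CLT for two versions of the APF (their Theorems~3.1 and~3.2) and, as
their main result, found the first-stage weights that minimise the asymptotic
variance (their Theorem~4.1). The minimisation is one application of the
Cauchy--Schwarz inequality, so the work lies in the CLT. We reprove these three
theorems. The finite-sample $\Lp{p}$ bounds in the same paper are independent of
them and are not considered here.

DMO divide an iteration into four steps and apply four theorems of \citet{dm},
which rest in turn on a law of large numbers and a CLT for dependent triangular
arrays. The method of \citet[Chapter~9]{cmr}, followed also by \citet{rj}, is of
the same kind. \citet{jd} give a brief derivation for the single-stage APF by
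rewriting it as a standard particle filter, but take the CLT for the latter from
the literature. That CLT has been proved by martingale methods \citep{delmoral,cl}
and by induction on time \citep{chopin,kunsch}. The inductive proofs are the
closest to ours. Chopin's requires moments of order $2+\delta$, and uses an almost
sure convergence that can fail \citep{rj}.

The proofs known to us share a plan. They subtract from a particle average its
conditional mean, prove a conditional CLT for the difference by checking a
condition of Lindeberg or Lyapunov type, and then join this limit to that of the
conditional mean. Under second moments alone they first need a law of large
numbers for all integrable functions, which takes a separate truncation argument.

We do not subtract the conditional mean. Given the past, the $M$ new particles
are i.i.d., so the conditional characteristic function of their sum has the form
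$(1+z_N/M)^M$. All the error inherited from the past sits in the single complex
random variable $z_N$. If $z_N$ converges \emph{in distribution} to $z$, then the
unconditional characteristic function converges to $\E e^z$. At one scale this is
the law of large numbers, and at another it is the CLT with the old and new
variances already added. The conditional CLT, the joining step and the truncation
all disappear. So do the limits of squared and maximal weights which DMO carry
through their induction; these become by-products. We quote nothing beyond
textbook facts such as dominated convergence, Slutsky's lemma and L\'evy's
continuity theorem.

The ingredients are old. For deterministic $z_N$ the computation is the usual
proof of the weak law and the CLT for i.i.d.\ variables
\citep[Chapter~XV]{feller}. Lemma~\ref{lem:dom} is an in-probability form of
dominated convergence for setwise convergent measures \citep[Chapter~11]{royden}.
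Viewing selection and mutation as a single draw from a mixture goes back to
\citet{ps}, and DMO use it for their $\Lp{p}$ bounds. The final Cauchy--Schwarz
step is DMO's. Our contribution is the observation that the i.i.d.\ computation,
with a random $z_N$, carries the whole induction.

\section{Notation and the algorithm}

\subsection{The model}

Let the hidden chain have transition kernel $Q$ on a measurable space $\X$. The
observations are fixed, $g_k(x)$ is the likelihood of the $k$th observation in
state $x$, and $\phi_k$ is the joint smoothing distribution on $\X^{k+1}$. We
write $\mu f$ for $\int f\,\ud\mu$. Bayes's formula reads
\begin{equation}\label{eq:bayes}
\phi_{k+1}f=\frac{\phi_kH_kf}{c_k},\qquad
H_kf(x_{0:k})\define\int g_{k+1}(x_{k+1})f(x_{0:k+1})\,Q(x_k,\ud x_{k+1}),
\end{equation}
where $c_k\define\phi_kH_k1\in(0,\infty)$.

\subsection{The auxiliary particle filter}

The user chooses proposal kernels $R_k$ with $Q(x,\cdot)\ll R_k(x,\cdot)$ and
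measurable first-stage weight functions $t_k:\X^{k+1}\to[0,\infty)$. Put
\[
R_kf(x_{0:k})\define\int f(x_{0:k+1})\,R_k(x_k,\ud x_{k+1}),\qquad
\ell_{k+1}(x_{0:k+1})\define g_{k+1}(x_{k+1})
\frac{\ud Q(x_k,\cdot)}{\ud R_k(x_k,\cdot)}(x_{k+1}),
\]
so that $H_kf=R_k(\ell_{k+1}f)$. The \emph{second-stage weight} function is
$w_{k+1}\define\ell_{k+1}/t_k$, taken to be zero where $t_k=0$. The weighted
empirical probability measure $\phi_k^N$ of the particles at time $k$ is updated
as follows.

\begin{enumerate}
\item Independently $M_N$ times, select a particle with probability proportional
to its weight multiplied by $t_k$, and extend it using $R_k$. In other words,
draw $\xi_1,\dots,\xi_{M_N}$ conditionally i.i.d.\ from the measure $\rho_N$
below. With $\eta_N$ their empirical measure, form $\tilde\phi^N_{k+1}$ by
weighting:
\begin{equation}\label{eq:step}
\rho_Nf\define\frac{\phi_k^N(t_kR_kf)}{\phi_k^Nt_k},\qquad
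\tilde\phi_{k+1}^Nf\define\frac{\eta_N(w_{k+1}f)}{\eta_Nw_{k+1}}.
\end{equation}
\item In the \emph{single-stage} filter, $M_N=N$ and
$\phi^N_{k+1}\define\tilde\phi^N_{k+1}$. In the \emph{two-stage} filter,
$\phi^N_{k+1}$ is the empirical measure of $N$ conditionally i.i.d.\ draws from
$\tilde\phi^N_{k+1}$.
\end{enumerate}

We set $\varepsilon=0$ for the single-stage filter and $\varepsilon=1$ for the
two-stage filter. The denominators in \eqref{eq:step} will be seen to have
positive limits in probability. Here and below, an object that is undefined on an
event of probability tending to zero may be defined arbitrarily there. All limits
are as $N\to\infty$, and $0\cdot\infty=0$.

\section{Asymptotics of the particle approximations}\label{sec:clt}

\begin{definition}[Consistency]
Random probability measures $\mu_N$ are \emph{consistent} for a probability
measure $\mu$ if $\mu_Nf\pto\mu f$ for every $\mu$-integrable function $f$.
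\end{definition}

As usual, an integrable function may be infinite on a null set. (DMO need this
reading too, since their induction applies consistency to $H_k|f|$, which is
finite only almost everywhere.) Taking $f=\infty\cdot\ind_D$ shows that
\begin{equation}\label{eq:null}
\mu(D)=0\quad\Longrightarrow\quad\Prob\{\mu_N(D)>0\}\to0 .
\end{equation}
Thus functions that agree $\mu$-a.e.\ may be identified.

\begin{definition}[Solid space]
A linear subspace $\A$ of $\Lp{1}(\mu)$ is \emph{solid} if it contains every
measurable $f$ such that $|f|\le|g|$ for some $g\in\A$. It is \emph{proper} if,
in addition, $1\in\A$.
\end{definition}

We make two assumptions.
\begin{itemize}
\item[\textbf{(A1)}] \emph{For every $k\ge0$, $\phi_kt_k<\infty$, and
$t_k(x_{0:k})>0$ for $\phi_{k+1}$-a.e.\ $x_{0:k+1}$.}
\item[\textbf{(A2)}] \emph{The measures $\phi_0^N$ are consistent for $\phi_0$,
and $\sqrt N(\phi_0^Nf-\phi_0f)\dto\Norm[0,\sigma_0^2(f)]$ for all $f$ in a solid
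space $\A_0\subseteq\Lp{1}(\phi_0)$.}
\end{itemize}
Write $\bar f\define f-\phi_{k+1}f$ for $f\in\Lp{1}(\phi_{k+1})$, and let
\begin{equation}\label{eq:A}
\A_{k+1}\define\big\{f\in\Lp{1+\varepsilon}(\phi_{k+1}):\
\phi_{k+1}(w_{k+1}f^2)<\infty,\ H_k|f|\in\A_k\big\}.
\end{equation}
Each of the three conditions is preserved under linear combination and
domination, so by induction every $\A_k$ is solid.

\begin{theorem}\label{th:clt}
Assume \textup{(A1)}, \textup{(A2)} and $N/M_N\to\beta\in[0,\infty)$. For both
filters and all $k\ge0$ the following hold.
\begin{itemize}
\item[i)] The measures $\tilde\phi^N_{k+1}$ and $\phi^N_{k+1}$ are consistent for
$\phi_{k+1}$.
\item[ii)] If $\bar f\in\A_{k+1}$, then
$\sqrt N(\phi^N_{k+1}f-\phi_{k+1}f)\dto\Norm[0,\sigma^2_{k+1}(f)]$, where
\begin{equation}\label{eq:var}
\sigma_{k+1}^2(f)\define\varepsilon\,\phi_{k+1}\bar f^2+
\frac{\sigma_k^2(H_k\bar f)+\beta\,\phi_kt_k\;
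\phi_k\{t_kR_k(w_{k+1}^2\bar f^2)\}}{c_k^2}.
\end{equation}
In particular, if $\A_{k+1}$ is proper, this holds for all $f\in\A_{k+1}$.
\item[iii)] The normalised weights
$\omega_j\define w_{k+1}(\xi_j)/\sum_mw_{k+1}(\xi_m)$ satisfy
$\max_j\omega_j\pto0$ and
\begin{align*}
M_N\sum_j\omega_j^2f(\xi_j)&\pto\frac{\phi_kt_k}{c_k}\,\phi_{k+1}(w_{k+1}f)
&&\text{if }w_{k+1}f\in\Lp{1}(\phi_{k+1}),\\
\sqrt{M_N}\,\max_j\omega_j&\pto0&&\text{if }w_{k+1}\in\Lp{1}(\phi_{k+1}).
\end{align*}
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:clt}. The case $\varepsilon=1$ gives
Theorem~3.1 of DMO, and the case $\varepsilon=0$, $\beta=1$ gives their
Theorem~3.2. Their definitions of consistency and asymptotic normality include
conditions on the weights. These are supplied by (iii) for the single-stage
filter, and by (i) for the two-stage filter, whose weights are
equal.\footnote{We follow the numbering of the 2007 arXiv version and correct
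three evident misprints. The condition on $t_k$ is meant for $k=0$ too, squared
weights are normalised by the square of the weight sum, and the class
$\tilde{\mathsf W}_k$ is defined with $w_k$ in place of $w_{k+1}$.}
The following remarks, which the proof does not use, check that no generality has
been lost.

\emph{Hypotheses and function classes.} DMO take $t_k$ positive and in
$\Lp{2}(\phi_k)$, $w_k\in\Lp{1}(\phi_k)$, $\beta\le1$ and $\A_0$ proper, so their
hypotheses imply ours. Their classes are given by \eqref{eq:A} with two more
constraints, and are therefore contained in ours. In fact the first constraint,
integrability of $R_k(w_{k+1}|f|)\,H_k|f|$, is automatic, because Jensen's
inequality bounds this product by $H_k(w_{k+1}f^2)$. The second, a second moment
condition on $H_k|f|$, follows from $H_k|f|\in\A_k$ when $k\ge1$, and for $k=0$
it amounts to shrinking $\A_0$.

\emph{Constants.} DMO also assert that their classes are always proper. This
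needs the assumption $1\in\A_k$, whose analogue is explicit in \citet{chopin} and
\citet{dm}. For example, take $\X=(0,1)$, $\phi_0$ uniform,
$\A_0=\Lp{2}(\phi_0)$, $Q(x,\cdot)=R_0(x,\cdot)=\delta_x$, $g_1(x)=x^{-1/2}$ and
$t_0(x)=x^{-1/4}$. Their moment conditions hold, but $H_01\notin\A_0$, so
$1\notin\A_1$. With or without that assumption, (ii) covers every
$f\in\A_{k+1}$ for which their variance formula is defined, that is, for which
$H_k\bar f\in\A_k$. Indeed, then $(\phi_{k+1}f)H_k1=H_kf-H_k\bar f\in\A_k$.
Together with $w_{k+1}\in\Lp{1}(\phi_{k+1})$, this puts the constant
$\phi_{k+1}f$, and hence $\bar f$, in $\A_{k+1}$.

\emph{Bounded weights.} If all $g_k$ and $w_k$ are bounded and
$\A_0=\Lp{2}(\phi_0)$, then $(H_k|f|)^2\le\|g_{k+1}\|_\infty H_kf^2$ gives
$\Lp{2}(\phi_k)\subseteq\A_k$ by induction, as in Corollary~3.1 of DMO.

\section{Asymptotically optimal first-stage weights}

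Fix $t_0,\dots,t_{k-1}$ and a target function $f$. Let
$\sigma^2_{k+1}\{t\}(f)\in[0,\infty]$ be the right side of \eqref{eq:var} when
$t_k=t$, and set
\[
t_k^*\define\sqrt{R_k(\ell_{k+1}^2\bar f^2)} .
\]

\begin{theorem}\label{th:opt}
Let $f\in\Lp{1+\varepsilon}(\phi_{k+1})$ satisfy $H_k|\bar f|\in\A_k$, and let
the assumptions of Theorem~\ref{th:clt} hold with $t_k=t_k^*$. Then for this
choice $\sqrt N(\phi^N_{k+1}f-\phi_{k+1}f)$ is asymptotically centred normal with
variance
\[
\sigma^2_{k+1}\{t_k^*\}(f)=\varepsilon\,\phi_{k+1}\bar f^2+
\frac{\sigma_k^2(H_k\bar f)+\beta(\phi_kt_k^*)^2}{c_k^2}.
\]
Moreover, $\sigma^2_{k+1}\{t_k^*\}(f)\le\sigma^2_{k+1}\{t\}(f)$ for every
first-stage weight function $t$ that is positive $\phi_{k+1}$-a.e.
\end{theorem}

The proof is in Appendix~\ref{app:opt}. The theorem contains both parts of
Theorem~4.1 of DMO. Their target functions satisfy our conditions by the remark
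on constants above. They also assume $t_k^*\in\Lp{2}(\phi_k)$ and
$\ell_{k+1}/t_k^*\in\Lp{1}(\phi_{k+1})$, which imply (A1) for $t_k^*$ because
$\ell_{k+1}>0$ holds $\phi_{k+1}$-a.e.

\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{th:clt}}\label{app:clt}

In both lemmas, the measures $\mu_N$ are consistent for $\mu$.

\begin{lemma}\label{lem:dom}
Let $r_N$ be non-random, measurable, complex functions such that $r_N\to r$
pointwise and $\sup_N|r_N|\in\Lp{1}(\mu)$. Then $\mu_Nr_N\pto\mu r$.
\end{lemma}

\begin{proof}
Put $d_m\define\sup_{N\ge m}|r_N-r|$. For $N\ge m$ we have
$|\mu_Nr_N-\mu r|\le\mu_Nd_m+|\mu_Nr-\mu r|\pto\mu d_m$, and $\mu d_m\to0$ as
$m\to\infty$ by dominated convergence.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $\eta_N$ be the empirical measure of $M=M_N$ points which, given $\mu_N$, are
i.i.d.\ with law $\mu_N$. Suppose that $N/M\to b<\infty$.
\begin{itemize}
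\item[a)] The measures $\eta_N$ are consistent for $\mu$.
\item[b)] If $\mu h^2<\infty$ and $\sqrt N\mu_Nh\dto\Norm(0,v)$, then
$\sqrt N\eta_Nh\dto\Norm(0,v+b\,\mu h^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $h\in\Lp{1}(\mu)$. By \eqref{eq:null}, the sample misses any given $\mu$-null
set with probability tending to one, so we may take $h$ finite everywhere. For
real $a_N$, conditional independence gives
\begin{equation}\label{eq:key}
\E e^{\ii a_N\eta_Nh}=\E\big[(\mu_Ne^{\ii a_Nh/M})^M\big]
=\E\big[(1+z_N/M)^M\big],
\end{equation}
where
\[
z_N\define\mu_N(\ii a_Nh+r_N),\qquad
r_N\define M\big(e^{\ii a_Nh/M}-1-\ii a_Nh/M\big).
\]
Suppose that $z_N\dto z$. Since $(1+y/M)^M\to e^y$ uniformly on compact subsets
of $\mathbb C$, we get $(1+z_N/M)^M\dto e^z$. These variables have modulus at
most one, so \eqref{eq:key} converges to $\E e^z$. It remains to find $z$. Fix
$u\in\mathbb R$, and recall that $e^{\ii x}-1-\ii x$ has modulus at most
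$\min(2|x|,x^2/2)$ and equals $-x^2/2+o(x^2)$ as $x\to0$.

(a) Take $a_N=u$. Then $r_N\to0$ and $|r_N|\le2|uh|$, so
Lemma~\ref{lem:dom} gives $z=\ii u\,\mu h$. By L\'evy's theorem, $\eta_Nh$
converges in distribution, and hence in probability, to the constant $\mu h$.

(b) Take $a_N=u\sqrt N$. Then $r_N\to-bu^2h^2/2$ and
$|r_N|\le u^2h^2\sup_N(N/M)$. Lemma~\ref{lem:dom} and Slutsky's lemma give
$z=\ii uZ-bu^2\mu h^2/2$ with $Z\sim\Norm(0,v)$. Thus
$\E e^z=\exp\{-u^2(v+b\,\mu h^2)/2\}$, and L\'evy's theorem applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:clt}]
Suppose that $\phi_k^N$ is consistent for $\phi_k$ and that
$\sqrt N\phi_k^Nh\dto\Norm[0,\sigma_k^2(h)]$ for all $h\in\A_k$ with $\phi_kh=0$.
This holds for $k=0$ by (A2), and (i) and (ii) give it for $k+1$. Write $t=t_k$,
$w=w_{k+1}$ and $M=M_N$. By (A1) and \eqref{eq:bayes}, $H_k1=0$ holds
$\phi_k$-a.e.\ on $\{t=0\}$. Hence $\phi_kt>0$, and $tR_k(wf)=H_kf$ holds
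$\phi_k$-a.e. For $f\ge0$ or $f\in\Lp{1}(\phi_{k+1})$, the probability measure
$\rho$ defined by $\rho h\define\phi_k(tR_kh)/\phi_kt$ therefore satisfies
\begin{equation}\label{eq:rho}
\rho(wf)=\kappa\,\phi_{k+1}f,\qquad\kappa\define c_k/\phi_kt .
\end{equation}

(i) Consistency of $\phi_k^N$, applied to the numerator and denominator in
\eqref{eq:step}, shows that $\rho_N$ is consistent for $\rho$. So is $\eta_N$, by
Lemma~\ref{lem:sample}(a). By \eqref{eq:rho}, $\eta_Nw\pto\kappa$ and
$\tilde\phi_{k+1}^N$ is consistent for $\phi_{k+1}$. If $\varepsilon=1$, apply
Lemma~\ref{lem:sample}(a) once more.

(ii) By \eqref{eq:bayes} and solidity, $H_k\bar f$ is a centred element of $\A_k$.
Hence, the equality holding with probability tending to one by \eqref{eq:null},
\[
\sqrt N\rho_N(w\bar f)=\frac{\sqrt N\phi_k^NH_k\bar f}{\phi_k^Nt}\dto\Norm(0,v),
\qquad v\define\frac{\sigma_k^2(H_k\bar f)}{(\phi_kt)^2}.
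\]
Also $\rho(w^2\bar f^2)=\kappa\,\phi_{k+1}(w\bar f^2)<\infty$. So
Lemma~\ref{lem:sample}(b) with $h=w\bar f$ yields
\[
\sqrt N\tilde\phi^N_{k+1}\bar f=\frac{\sqrt N\eta_N(w\bar f)}{\eta_Nw}
\dto\Norm\Big(0,\frac{v+\beta\rho(w^2\bar f^2)}{\kappa^2}\Big),
\]
and this variance is the fraction in \eqref{eq:var}. If $\varepsilon=1$,
Lemma~\ref{lem:sample}(b) with $\mu_N=\tilde\phi^N_{k+1}$, $h=\bar f$ and $b=1$
adds $\phi_{k+1}\bar f^2$. This completes the induction.

(iii) The limit of $M\sum_j\omega_j^2f(\xi_j)=\eta_N(w^2f)/(\eta_Nw)^2$ is
$\phi_{k+1}(wf)/\kappa$, by consistency and \eqref{eq:rho}. For finite $G\ge0$
with $\rho G<\infty$, Lemma~\ref{lem:dom} gives
\[
M^{-1}\max_jG(\xi_j)\le M^{-1/2}+\eta_N\big(G\ind_{\{G>\sqrt M\}}\big)\pto0 .
\]
Since $\omega_j=w(\xi_j)/(M\eta_Nw)$, the choices $G=w$ and $G=w^2$ give the two
claims about $\max_j\omega_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:opt}}\label{app:opt}

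Let $t$ be positive $\phi_{k+1}$-a.e., let $w$ be the associated second-stage
weight function, and put $s\define tR_k(w^2\bar f^2)$. Then $ts=(t_k^*)^2$ on
$\{t>0\}$. The same holds $\phi_k$-a.e.\ on $\{t=0\}$, where
$R_k\ell_{k+1}=H_k1=0$ and so $t_k^*=0$. The right side of \eqref{eq:var} depends
on $t$ only through the product $\phi_kt\,\phi_ks$, and by the Cauchy--Schwarz
inequality
\[
\phi_kt\;\phi_ks\ge\big(\phi_k\sqrt{ts}\,\big)^2=(\phi_kt_k^*)^2 .
\]
For $t=t_k^*$ we have $s=t_k^*$, so equality holds. In that case also
$c_k\,\phi_{k+1}(w\bar f^2)=\phi_ks=\phi_kt_k^*<\infty$. Thus
$\bar f\in\A_{k+1}$, and Theorem~\ref{th:clt}(ii) gives the asymptotic
normality.\qed

\end{document}
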